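\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\diam}{diam}
\newcommand{\cE}{\mathcal E}
\newcommand{\cS}{\mathcal S}
\newcommand{\Bs}{B_{p,\infty}^{\sigma}}

\begin{document}
\title[Weak monotonicity of $p$-energy norms]{Short proofs of the weak-monotonicity equivalences for $p$-energy norms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gao, Yu and Zhang proved that weak monotonicity of the Korevaar-Schoen $p$-energy is equivalent to that of the heat kernel-based $p$-energy under sub-Gaussian estimates, and to that of the vertex $p$-energy on fractal glue-ups. We give short proofs of both theorems. The first follows from subadditivity in time, which makes the two energies comparable at every scale. The second follows from one telescoping estimate for the oscillations over cells. We also verify weak monotonicity on nested fractals without constructing an eigenform, and recover the Bourgain-Brezis-Mironescu type characterization and the Gagliardo-Nirenberg inequality.
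\end{abstract}

\subjclass[2020]{28A80, 46E30, 46E35}
\keywords{Heat kernel, weak monotonicity, $p$-energy, Besov norm, nested fractal.}
\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background and motivation}

On a fractal, the integral $\int|\nabla u|^p$ is usually replaced by a family of energies indexed by a scale. One can average $|u(x)-u(y)|^p$ against a heat kernel \cite{AB1,PP}, average it over balls \cite{Bau}, or sum it over the edges of an approximating graph \cite{CGQ,GYZ0,Kig23}. Such a family is called weakly monotone if its supremum is controlled by its lower limit at small scales. This property underlies Sobolev inequalities \cite{AB1,Bau}, the construction of $p$-energy forms \cite{KS}, and analogues of the Bourgain-Brezis-Mironescu (BBM) formula \cite{BBM}.

The main theorems of Gao, Yu and Zhang \cite[Theorems 1.5 and 1.7]{GYZ} say that the three resulting notions of weak monotonicity agree. Combining them with the eigenform of Cao, Gu and Qiu \cite{CGQ}, they verified all three on nested fractals and their blow-ups \cite[Theorem 4.21]{GYZ}. Other proofs of the Korevaar-Schoen version on nested fractals, also based on \cite{CGQ}, are given in \cite{CGYZ,KS}. Shimizu \cite{Shi} derives that version from a Poincar\'e inequality and a capacity bound.

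The purpose of this paper is to give simpler proofs of these three theorems of \cite{GYZ}. No result of \cite{GYZ} or \cite{CGQ} is used.

\subsection{Preliminaries}

Throughout, $1<p<\infty$ is fixed.

\subsubsection{Heat kernel-based and Besov energies}

Let $(M,d)$ be a locally compact separable metric space with a Radon measure $\mu$. Write $V(x,r)=\mu(B(x,r))$ for the volume of an open ball. We assume that these volumes are positive, finite and doubling, so that
\begin{equation}\label{VD}
V(x,R)\le C_d(R/r)^{\alpha_1}V(x,r)\qquad(x\in M,\ 0<r\le R)
\end{equation}
for some $C_d,\alpha_1>0$. Fix $R_0\in(0,\diam M]$.

Of a heat kernel $p_t(x,y)\ge0$ we use only symmetry, the bound $\int p_t(x,y)\,d\mu(y)\le1$, and the semigroup identity. The two-sided estimate we consider is
\begin{equation}\label{HK}
\frac{c_1}{V(x,r)}e^{-c_2(d(x,y)/r)^\kappa}\le p_{r^\beta}(x,y)\le\frac{c_3}{V(x,r)}e^{-c_4(d(x,y)/r)^\kappa}
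\tag{HK}
\end{equation}
for all $r\in(0,R_0)$ and almost all $x,y$, with positive constants $c_i,\beta,\kappa$. Conditions (LHE) and (UHE) of \cite{GYZ} are the case $\kappa=\beta/(\beta-1)$.

For $u\in L^p(M,\mu)$ and $\sigma>0$, set
\begin{align*}
\Psi_u^\sigma(t)&=t^{-p\sigma/\beta}\int_M\int_M|u(x)-u(y)|^pp_t(x,y)\,d\mu(y)\,d\mu(x),\\
\Phi_u^\sigma(r)&=r^{-p\sigma}\int_M\frac1{V(x,r)}\int_{B(x,r)}|u(x)-u(y)|^p\,d\mu(y)\,d\mu(x),
\end{align*}
and
\[
[u]_{\Bs}^p=\sup_{0<r<R_0}\Phi_u^\sigma(r),\qquad [u]_{B^\sigma_{p,p}}^p=\int_0^{R_0}\Phi_u^\sigma(r)\,\frac{dr}r .
\]
The space $\Bs=\Bs(M)$ consists of the $u\in L^p$ with $[u]_{\Bs}<\infty$. It does not depend on $R_0$, since $\Phi_u^\sigma(r)\le Cr^{-p\sigma}\|u\|_p^p$. The critical exponent $\sigma_p^\#(M)$ is the supremum of the $\sigma$ for which $\Bs$ contains a non-constant function.

\subsubsection{Fractal glue-ups and vertex energies}

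Let $K\subset\mathbb R^d$ be a connected p.c.f.\ self-similar set of diameter $1$, generated by the maps
\[
\phi_i(x)=\rho(x-z_i)+z_i,\qquad 1\le i\le N,\quad N\ge2,\quad 0<\rho<1 .
\]
Let $V_0$ be its finite boundary. For a word $w$ of length $|w|=n$, put $\phi_w=\phi_{w_1}\circ\dots\circ\phi_{w_n}$ and $K_w=\phi_w(K)$. Let $V_n=\bigcup_{|w|=n}\phi_w(V_0)$ and $V_*=\bigcup_{n\ge0}V_n$.

We use the following standard facts \cite[Chapter 1]{Kig01}. The sets $V_n$ increase and $V_*$ is dense in $K$. For distinct words of equal length, $K_w\cap K_v=\phi_w(V_0)\cap\phi_v(V_0)$. The graph on $V_n$ that joins points of a common $\phi_w(V_0)$, $|w|=n$, is connected. The open set condition holds \cite{DL}, so the Hausdorff measure $\mu$ of dimension $\alpha=-\log N/\log\rho$ can be normalized by $\mu(K)=1$.

Let $F$ be a set of isometries of $\mathbb R^d$ and $K^F=\bigcup_{f\in F}f(K)$. An \emph{$n$-cell} is a set $\psi(K)$ with $\psi=f\circ\phi_w$, $f\in F$, $|w|=n$. Its \emph{vertices} are the points of $\psi(V_0)$, and its \emph{children} are the cells $\psi(\phi_i(K))$. We write $\cS_n$ for the family of $n$-cells, and call the $0$-cells \emph{tiles}.

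Following \cite{GYZ}, $K^F$ is a \emph{fractal glue-up} if it is connected, distinct tiles meet only in common vertices, and for some $C_H\in(0,1)$,
\begin{equation}\label{H}
\text{disjoint $n$-cells are at distance at least $C_H\rho^n$}\qquad(n\ge0).\tag{H}
\end{equation}
It carries the measure $\mu^F=\sum_{f\in F}\mu\circ f^{-1}$, and we take $R_0=C_H$ unless stated otherwise. By \cite[Proposition 2.5]{GL}, $K$ itself satisfies \eqref{H}, so it is the glue-up with $F=\{\mathrm{id}\}$.

The vertex energies are
\begin{gather*}
E_n(u)=\sum_{|w|=n}\ \sum_{x,y\in\phi_w(V_0)}|u(x)-u(y)|^p,\qquad E_n^F(u)=\sum_{f\in F}E_n(u\circ f),\\
\cE_n^{\sigma,F}(u)=\rho^{-n(p\sigma-\alpha)}E_n^F(u).
\end{gather*}
We drop the superscript $F$ when $K^F=K$.

\subsection{Weak-monotonicity properties and main results}

\begin{definition}
Properties $(KE)_\sigma$, $(NE)_\sigma$ and $(VE)_\sigma$ are, respectively, the inequalities
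\begin{gather*}
\sup_{0<t<R_0^\beta}\Psi_u^\sigma(t)\le C\liminf_{t\to0}\Psi_u^\sigma(t),\qquad
\sup_{0<r<R_0}\Phi_u^\sigma(r)\le C\liminf_{r\to0}\Phi_u^\sigma(r),\\
\sup_{n\ge0}\cE_n^{\sigma,F}(u)\le C\liminf_{n\to\infty}\cE_n^{\sigma,F}(u).
\end{gather*}
Each is required, with one constant $C$, for all $u\in L^p$ for which its left side is finite. In $(VE)_\sigma$, $u$ is continuous. Replacing $\sup$ by $\limsup$, for the same functions $u$, defines $(\widetilde{KE})_\sigma$, $(\widetilde{NE})_\sigma$ and $(\widetilde{VE})_\sigma$.
\end{definition}

\begin{remark}
In \cite{GYZ}, $(VE)_\sigma$ is written for $u\in L^p$, although such a function has no values at the vertices. The equivalence is proved there for the continuous versions of functions in $\Bs$. For $\sigma>\alpha/p$ this is exactly the class used above; see Section \ref{s:equiv}.
\end{remark}

\begin{theorem}\label{thmA}
Suppose that $(M,d,\mu)$ has a heat kernel satisfying \eqref{HK}. Then for every $\sigma>0$,
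\[
(\widetilde{KE})_\sigma\Longleftrightarrow(\widetilde{NE})_\sigma\qquad\text{and}\qquad(KE)_\sigma\Longleftrightarrow(NE)_\sigma .
\]
\end{theorem}

The proof in \cite{GYZ} compares suprema, upper limits and lower limits separately, and the last comparison needs $(\widetilde{KE})_\sigma$. We show instead that $\Psi_u^\sigma(r^\beta)\asymp\Phi_u^\sigma(r)$ at every scale, unconditionally. The device of dominating the tail of the kernel by the kernel at a later time comes from \cite[Lemma 4.13]{AB3} and \cite[Proposition 3.8]{GYZ}. Subadditivity lets us absorb that tail at a fixed time. For random walks on weighted graphs, the corresponding comparison at every scale was obtained by Alonso Ruiz, Baudoin and Chen \cite{ABC}.

\begin{theorem}\label{thmB}
Let $K^F$ be a fractal glue-up and $R_0=C_H$. Then for every $\sigma>\alpha/p$,
\[
(\widetilde{VE})_\sigma\Longleftrightarrow(\widetilde{NE})_\sigma\qquad\text{and}\qquad(VE)_\sigma\Longleftrightarrow(NE)_\sigma .
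\]
\end{theorem}

The second equivalence is stated in \cite{GYZ} for $\sigma=\sigma_p^\#$. We keep the plan of that proof, which is to bound each energy by a tail sum of the other and then absorb. The simplification is to pass through the oscillations over cells. Both tail bounds then come from a single telescoping estimate, of a kind familiar since Jonsson \cite{Jon}, and all four implications follow from one chain of inequalities. This removes the approximation of $\mu^F$ by discrete measures, the fact that spheres are null sets, the counting of vertex chains, the annulus decomposition, and the exhaustion of unbounded glue-ups.

To state the application, recall from \cite{GYZ0} that $K$ has \emph{property (E)} with exponent $\sigma>\alpha/p$ if
\begin{itemize}
\item[(E1)] $\cE_0^\sigma(u)\le C\cE_n^\sigma(u)$ for all $n\ge0$ and $u\in\Bs(K)$;
\item[(E2)] every function on $V_0$ extends to an element of $\Bs(K)$.
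\end{itemize}
The \emph{blow-up} of $K$ is $K_\infty=\bigcup_{l\ge0}\phi_1^{-l}(K)$.

\begin{theorem}\label{thmC}
Every nested fractal has property (E). If $K$ has property (E) with exponent $\sigma$, then the following hold.
\begin{itemize}
\item[(i)] Every glue-up $K^F$ satisfies $(VE)_\sigma$ and $(NE)_\sigma$, the space $\Bs(K^F)$ contains non-constant functions, and $\sigma=\sigma_p^\#(K^F)=\sigma_p^\#(K)$. For $u\in\Bs(K^F)$,
\[
C^{-1}[u]_{\Bs}^p\le\liminf_{\tau\uparrow\sigma}(\sigma-\tau)[u]^p_{B^\tau_{p,p}}\le\limsup_{\tau\uparrow\sigma}(\sigma-\tau)[u]^p_{B^\tau_{p,p}}\le C[u]_{\Bs}^p .
\]
\item[(ii)] Take $R_0=\infty$ on $K_\infty$. Then $(NE)_\sigma$ holds, and $(KE)_\sigma$ holds for every heat kernel satisfying \eqref{HK}. If $q_1,q_2\in(0,\infty]$ and $\eta\in(0,1]$ satisfy $\frac1{q_1}=\eta(\frac1p-\frac\sigma\alpha)+\frac{1-\eta}{q_2}$, then
\[
\|u\|_{q_1}\le C[u]_{\Bs}^\eta\|u\|_{q_2}^{1-\eta}\qquad(u\in\Bs(K_\infty)).
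\]
\end{itemize}
\end{theorem}

As in \cite{GYZ}, the heat kernel in (ii) is supplied by Kumagai \cite{Kum}: Brownian motion on an unbounded nested fractal satisfies \eqref{HK} for all times, with $\beta$ the walk dimension and some $\kappa>0$.

\subsection{Organization of the paper}

Theorem \ref{thmA} is proved in Section \ref{s:mms}, and Theorem \ref{thmB} in Sections \ref{s:compare} and \ref{s:equiv}. Sections \ref{s:nested} and \ref{s:conseq} are needed only for Theorem \ref{thmC}.

\textbf{Notation.} Constants $C$ may change from line to line. They do not depend on the function or on the scale, unless a subscript says so. We write $A\asymp B$ for $C^{-1}B\le A\le CB$, and $\osc_Su=\sup_Su-\inf_Su$.

\section{Equivalence on metric measure spaces}\label{s:mms}

\begin{proposition}\label{p:heat}
Under \eqref{HK}, we have $\Psi_u^\sigma(r^\beta)\asymp\Phi_u^\sigma(r)$ for all $u\in L^p$ and $0<r<R_0$.
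\end{proposition}

\begin{proof}
Let
\[
D(t)=\Big(\iint|u(x)-u(y)|^pp_t(x,y)\,d\mu(y)\,d\mu(x)\Big)^{1/p}\le2\|u\|_p .
\]
Write $u(x)-u(y)=(u(x)-u(z))+(u(z)-u(y))$, and apply Minkowski's inequality for the measure $p_s(x,z)p_t(z,y)\,d\mu(x)\,d\mu(z)\,d\mu(y)$. The three properties of the heat kernel give
\begin{equation}\label{subadd}
D(s+t)\le D(s)+D(t).
\end{equation}

Put $t=r^\beta$ and $J=r^{p\sigma}\Phi_u^\sigma(r)$. We must show that $D(t)^p\asymp J$. The lower bound in \eqref{HK} gives $D(t)^p\ge c_1e^{-c_2}J$.

For the converse, let $m\ge1$ be an integer with $c_4m^{\kappa/\beta}>c_2$, and put $A_m=c_3C_dm^{\alpha_1/\beta}$. By \eqref{HK} and \eqref{VD}, almost everywhere,
\[
p_{t/m}(x,y)\le\frac{A_m}{V(x,r)}e^{-c_4m^{\kappa/\beta}(d(x,y)/r)^\kappa}
\le A_m\Big(\frac{1_{\{d(x,y)<r\}}}{V(x,r)}+c_1^{-1}e^{c_2-c_4m^{\kappa/\beta}}p_t(x,y)\Big).
\]
The second step uses the lower bound for $p_t$ where $d(x,y)\ge r$. Hence, by \eqref{subadd},
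\[
D(t)^p\le m^pD(t/m)^p\le m^pA_mJ+m^pA_mc_1^{-1}e^{c_2-c_4m^{\kappa/\beta}}D(t)^p .
\]
Fix $m$ so large that the last coefficient is at most $1/2$. As $D(t)$ is finite, $D(t)^p\le2m^pA_mJ$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
By Proposition \ref{p:heat}, the suprema, the upper limits and the lower limits of $\Psi_u^\sigma$ and $\Phi_u^\sigma$ are respectively comparable. In particular, the two suprema are finite for the same $u$.
\end{proof}

\section{Homogeneous p.c.f.\ self-similar sets and their glue-ups}

\subsection{Comparison of vertex and Besov energies}\label{s:compare}

Let $K^F$ be a glue-up. Every $n$-cell has diameter $\rho^n$ and measure $\rho^{n\alpha}$. Distinct $n$-cells meet only in common vertices. For cells in different tiles this follows from $K_w\cap V_0\subset K_w\cap V_{|w|}=\phi_w(V_0)$.

Fix a word $v$ with $K_v\cap V_0=\emptyset$. As $\psi(K)$ runs over $\cS_n$, the cells $\psi(K_v)$ are disjoint, so they are $C_H\rho^{n+|v|}$-separated by \eqref{H}. Comparing Euclidean volumes, as in \cite[Proposition 4.1]{GYZ}, we get
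\begin{equation}\label{overlap}
\text{a ball of radius $2\rho^n$ meets at most $C$ cells of $\cS_n$.}
\end{equation}
Consequently $V(x,r)\asymp r^\alpha$ for $r\le1$. Also, since the graph on $V_k$ is connected,
\begin{equation}\label{conn}
\osc_{V_k}g\le C_kE_k(g)^{1/p}\qquad(g:V_k\to\mathbb R).
\end{equation}
We fix a point $x_0\in V_0$ and an integer $s$ with $\rho^s<C_H$.

Let $\sigma>\alpha/p$ and $\theta=\rho^{\sigma-\alpha/p}\in(0,1)$. For a function $u$, put
\[
I(r)=\iint_{|x-y|<r}|u(x)-u(y)|^p\,d\mu^F(y)\,d\mu^F(x),
\]
and define
\[
a_n=\theta^{-n}E_n^F(u)^{1/p},\qquad b_n=\theta^{-n}\big(\rho^{-2n\alpha}I(C_H\rho^n)\big)^{1/p}.
\]
Thus $a_n^p=\cE_n^{\sigma,F}(u)$. Moreover $\Phi_u^\sigma(r)\asymp r^{-p\sigma-\alpha}I(r)$ for $r\le1$, and $I$ is non-decreasing and left-continuous. Therefore
\begin{equation}\label{dict}
\sup_nb_n^p\asymp[u]^p_{\Bs},\quad\limsup_nb_n^p\asymp\limsup_{r\to0}\Phi_u^\sigma(r),\quad\liminf_nb_n^p\asymp\liminf_{r\to0}\Phi_u^\sigma(r).
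\end{equation}

We first recall why vertex values are defined. Write $u_S$ for the mean of $u$ over a cell $S$.

\begin{lemma}\label{l:cont}
Every $u\in\Bs(K^F)$ has a continuous version.
\end{lemma}

\begin{proof}
Let $n$ be large, and let $S,T\in\cS_n\cup\cS_{n+1}$ intersect. By Jensen's inequality,
\[
|u_S-u_T|^p\le C\rho^{-2n\alpha}I(3\rho^n)\le C_u\theta^{np}.
\]
Let $u_n(x)=u_S$, where $S$ is any $n$-cell containing $x$. Then $|u_{n+1}-u_n|\le C_u\theta^n$. By \eqref{H}, also $|u_n(x)-u_n(y)|\le C_u\theta^n$ whenever $|x-y|<C_H\rho^n$. So $u_n$ converges uniformly to a continuous function. This limit equals $u$ almost everywhere, since $\|u-u_n\|_p^p\le\rho^{-n\alpha}I(3\rho^n)\to0$.
\end{proof}

The key quantity is
\[
O_n=\Big(\sum_{S\in\cS_n}(\osc_Su)^p\Big)^{1/p}.
\]
It dominates both energies, and the next lemma bounds it by either of them.

\begin{lemma}\label{l:tel}
Let $u$ be continuous. For every cell $S$ choose $c_S\in[\min_Su,\max_Su]$, and let
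\[
\Delta_k=\Big(\sum_{T\in\cS_k}\ \sum_{T'\text{ child of }T}|c_T-c_{T'}|^p\Big)^{1/p}.
\]
Then $O_n\le2\sum_{k\ge n}\Delta_k$.
\end{lemma}

\begin{proof}
For $S\in\cS_n$ and $k\ge n$, define $\Delta_k(S)$ like $\Delta_k$, with $T$ restricted to the descendants of $S$ (including $S$). Given $x\in S$, choose successive children $S=S_n\supset S_{n+1}\supset\cdots$ containing $x$. Then $c_{S_k}\to u(x)$, so
\[
|u(x)-c_S|\le\sum_{k\ge n}|c_{S_k}-c_{S_{k+1}}|\le\sum_{k\ge n}\Delta_k(S).
\]
Hence $\osc_Su\le2\sum_{k\ge n}\Delta_k(S)$. Take the $\ell^p$ norm over $S\in\cS_n$, and use Minkowski's inequality together with $\sum_S\Delta_k(S)^p=\Delta_k^p$.
\end{proof}

\begin{proposition}\label{p:cross}
For continuous $u$ and all $n\ge0$, the following inequalities hold in $[0,\infty]$:
\begin{gather}
a_n\le Ca_{n+1},\qquad b_{n+1}\le Cb_n,\label{mono}\\
b_n\le C\sum_{k\ge0}\theta^ka_{n+k},\qquad a_n\le C\sum_{k\ge0}\theta^kb_{n+k}.\label{cross}
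\end{gather}
\end{proposition}

\begin{proof}
The first inequality of \eqref{mono} is \eqref{conn} with $k=1$, applied in each $n$-cell. The second holds because $I$ is non-decreasing.

Clearly $E_n^F(u)\le CO_n^p$. If $|x-y|<C_H\rho^n$, then $x$ and $y$ lie in intersecting $n$-cells $S,T$, so $|u(x)-u(y)|\le\osc_Su+\osc_Tu$. By \eqref{overlap}, this gives $I(C_H\rho^n)\le C\rho^{2n\alpha}O_n^p$. Thus
\begin{equation}\label{lower}
\theta^na_n\le CO_n,\qquad\theta^nb_n\le CO_n .
\end{equation}

We now apply Lemma \ref{l:tel} twice. First take $c_S=u(\psi(x_0))$ for $S=\psi(K)$. The values attached to $S$ and to its children are all taken on $\psi(V_1)$. So \eqref{conn} gives $\Delta_k\le CE_{k+1}^F(u)^{1/p}$, and
\begin{equation}\label{upper}
\theta^nb_n\le CO_n\le C\sum_{k>n}\theta^ka_k .
\end{equation}

Next take $c_S=u_S$. For $T\in\cS_{k+s}$ and a child $T'$, Jensen's inequality gives
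\[
|u_T-u_{T'}|^p\le C\rho^{-2k\alpha}\int_T\int_{T'}|u(x)-u(y)|^p\,d\mu^F(y)\,d\mu^F(x).
\]
The sets $T\times T'$ overlap only in null sets and lie in $\{|x-y|<C_H\rho^k\}$. Hence $\Delta_{k+s}\le C\theta^kb_k$. By \eqref{mono} and \eqref{lower},
\[
\theta^na_n\le C\theta^{n+s}a_{n+s}\le CO_{n+s}\le C\sum_{k\ge n}\theta^kb_k .\qedhere
\]
\end{proof}

\subsection{Equivalence of \texorpdfstring{$(VE)_\sigma$ and $(NE)_\sigma$}{(VE) and (NE)}}\label{s:equiv}

\begin{proof}[Proof of Theorem \ref{thmB}]
Let $\mathsf M$ stand for either $\sup_n$ or $\limsup_n$. By \eqref{cross}, $\mathsf M(a)\asymp\mathsf M(b)$. Together with \eqref{dict} and Lemma \ref{l:cont}, this shows that
\begin{equation}\label{domain}
\Bs(K^F)=\Big\{u\in C(K^F)\cap L^p:\ \sup_n\cE_n^{\sigma,F}(u)<\infty\Big\}.
\end{equation}
So all four properties concern the same functions. Fix such a function $u$; both sequences are then bounded.

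Split the sums in \eqref{cross} at $k=L$, and use \eqref{mono} on the first $L$ terms:
\[
a_n\le C_Lb_n+C\theta^L\sup_{k\ge n}b_k,\qquad b_n\le C_La_{n+L}+C\theta^L\sup_{k\ge n}a_k .
\]
Here $C$ does not depend on $L$. Taking lower limits, we obtain
\begin{equation}\label{absorb}
\liminf a\le C_L\liminf b+C\theta^L\mathsf M(b),
\end{equation}
and the same inequality with $a$ and $b$ exchanged.

Suppose that $\mathsf M(a)\le C\liminf a$. Then
\[
\mathsf M(b)\le C\mathsf M(a)\le C\liminf a\le C_L\liminf b+C\theta^L\mathsf M(b).
\]
Choose $L$, independently of $u$, so that the last coefficient is at most $1/2$. This gives $\mathsf M(b)\le C\liminf b$. Exchanging $a$ and $b$ gives the converse. By \eqref{dict}, the two choices of $\mathsf M$ are the two assertions of the theorem.
\end{proof}

\subsection{Property (E) on nested fractals}\label{s:nested}

Let $K$ be a nested fractal \cite{Kum,Lin}. Besides the facts above, we use only its symmetry: for distinct $y,z\in V_0$, the reflection $R_{yz}$ in their perpendicular bisector maps every $V_n$, $n\ge0$, onto itself.

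Let $m_n$ be the largest constant such that $E_n(u)\ge m_nE_0(u)$ for all $u$ on $V_n$. Let $M_n$ be the smallest constant such that every $g$ on $V_0$ has an extension $u$ to $V_n$ with $E_n(u)\le M_nE_0(g)$. Then $0<m_n\le M_n<\infty$.

The next lemma is essentially condition (A) of \cite{CGQ}. Reflection arguments of this type go back to Lindstr\o m \cite{Lin}; see also \cite{Bar,Kig23}. The use of minima of potentials is as in \cite[Lemma 2.5]{CGQ}.

\begin{lemma}\label{l:fold}
We have $M_n\le Cm_n$ for all $n$.
\end{lemma}

\begin{proof}
We work with an energy defined by distances alone,
\[
G_n(u)=\sum_{x,y\in V_n,\ |x-y|\le\rho^n}|u(x)-u(y)|^p,
\]
and first check that $G_n\asymp E_n$. The bound $E_n\le CG_n$ follows from \eqref{overlap}. Conversely, let $n\ge s$, and let $(x,y)$ be a pair in this sum. Then $x\in\phi_w(V_s)$ and $y\in\phi_{w'}(V_s)$ for some words of length $n-s$. By \eqref{H}, $K_w$ and $K_{w'}$ share a vertex. So \eqref{conn} gives
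\[
|u(x)-u(y)|^p\le C\big(E_s(u\circ\phi_w)+E_s(u\circ\phi_{w'})\big).
\]
By \eqref{overlap}, each word is used for a bounded number of pairs, whence $G_n\le CE_n$. For $n<s$, use \eqref{conn} directly.

Define a metric on $V_0$ by
\[
d_n(x,y)=\max\{|u(x)-u(y)|:G_n(u)\le1\}.
\]
It is invariant under the reflections. For distinct $y,z\in V_0$, let $P$ be the identity on $\{x:|x-y|\le|x-z|\}$ and $R_{yz}$ elsewhere. This folding map sends $V_n$ into itself, is $1$-Lipschitz, and is at most two-to-one. Hence $G_n(u\circ P)\le4G_n(u)$. Since $P(z)=y$, it follows that
\begin{equation}\label{fold}
d_n(x,y)\le4\,d_n(x,z)\qquad\text{whenever }x\in V_0\text{ and }|x-y|\le|x-z| .
\end{equation}

Let $\delta$ be the least distance between distinct points of $V_0$. Call two points of $V_0$ at distance $\delta$ \emph{neighbours}, and let $\ell_n$ be the maximum of $d_n$ over neighbours. The reflections act transitively on $V_0$, so every $x\in V_0$ has a neighbour $y$ with $d_n(x,y)=\ell_n$. By \eqref{fold}, $d_n(x,z)\ge\ell_n/4$ for all $z\ne x$.

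Next, any $x,z\in V_0$ are joined by a chain of neighbours. We argue by induction on the finitely many values of $|x-z|$. Suppose $|x-z|>\delta$, and take a neighbour $y$ of $x$. If $|y-z|<|x-z|$, pass through $y$. Otherwise pass through $x'=R_{yz}x$, which is a neighbour of $z$ and satisfies
\[
|x-x'|=\frac{|x-z|^2-\delta^2}{|y-z|}<|x-z| .
\]
Thus $\ell_n/4\le d_n(x,z)\le|V_0|\ell_n$ for all distinct $x,z\in V_0$.

The upper bound gives $E_0(u)\le C\ell_n^pE_n(u)$, that is, $\ell_n^{-p}\le Cm_n$. By the lower bound, for distinct $x,y\in V_0$ there is $u_{xy}$ with $u_{xy}(x)=1$, $u_{xy}(y)=0$ and $E_n(u_{xy})\le C\ell_n^{-p}$. The function $h_x=(\min_{y\ne x}u_{xy})^+$ equals $1_{\{x\}}$ on $V_0$, and
\[
E_n(h_x)\le\sum_{y\ne x}E_n(u_{xy})\le C\ell_n^{-p}.
\]
Extending $g$ by $g(x_0)+\sum_x(g(x)-g(x_0))h_x$ shows that $M_n\le C\ell_n^{-p}$.
\end{proof}

In place of an eigenform we use sub- and supermultiplicativity, in the manner of Kusuoka and Zhou \cite{KZ}.

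\begin{proposition}\label{p:E}
Every nested fractal has property (E).
\end{proposition}

\begin{proof}
Apply the definitions of $m_n$ and $M_n$ in each $k$-cell. The extensions are compatible because cells meet only in vertices. We obtain
\[
E_{k+n}\ge m_nE_k,\qquad m_{k+n}\ge m_km_n,\qquad M_{k+n}\le M_kM_n .
\]
Hence $m_n^k\le m_{nk}\le M_{nk}\le M_k^n$, so $\lambda=\sup_{n\ge1}m_n^{1/n}$ satisfies $m_n\le\lambda^n\le M_n$. By Lemma \ref{l:fold},
\[
m_n\asymp M_n\asymp\lambda^n .
\]

We claim that $\lambda<1$. Let $U_k$ be the union of the $k$-cells containing $x_0$, and let $\partial_k$ be the set of their vertices other than $x_0$. If $n\ge k$ and $1_{U_k}$ is non-constant on an $n$-cell, then that cell meets $\partial_k$. So $E_n(1_{U_k})\le C$ by \eqref{overlap}.

The finite sets $\partial_k$ avoid $x_0$ and lie within $\rho^k$ of it. Given $L$, we can therefore choose $k_1<\dots<k_L$ such that the $\partial_{k_j}$ are disjoint and $U_{k_1}\cap V_0=\{x_0\}$. For large $n$, no $n$-cell meets two of the $\partial_{k_j}$. The function $u=L^{-1}\sum_j1_{U_{k_j}}$ then has $E_0(u)\ge1$ and $E_n(u)\le CL^{1-p}$. Since $p>1$, we get $m_n\to0$, which proves the claim.

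Define $\sigma>\alpha/p$ by $\rho^{p\sigma-\alpha}=\lambda$. Then
\begin{equation}\label{wm}
\cE_k^\sigma(u)\le C\cE_n^\sigma(u)\qquad(k\le n)
\end{equation}
for every function $u$ on $V_n$. This contains (E1).

For (E2), extend $g$ to $u_n$ on $V_n$ with $\cE_n^\sigma(u_n)\le CE_0(g)$. By \eqref{wm} and \eqref{conn}, the sequence $u_n$ is bounded on each $V_k$. A subsequence converges pointwise to an extension $u$ on $V_*$, and $\sup_k\cE_k^\sigma(u)<\infty$ by \eqref{wm}. Telescoping along nested cells and using \eqref{conn}, we get
\[
|u(x)-u(\phi_w(x_0))|\le C\sum_{k\ge|w|}E_k(u)^{1/p}\le C_g\theta^{|w|}\qquad(x\in\phi_w(V_*)).
\]
By \eqref{H}, and since intersecting cells share a vertex, $u$ is uniformly continuous. Its continuous extension to $K$ lies in $\Bs(K)$ by \eqref{domain}.
\end{proof}

\subsection{Consequences: the BBM type characterization and the Gagliardo-Nirenberg inequality}\label{s:conseq}

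\begin{proof}[Proof of Theorem \ref{thmC}]
The first assertion is Proposition \ref{p:E}. Assume property (E) with exponent $\sigma$.

(i) Let $u\in\Bs(K^F)$. By \eqref{domain}, $u\circ\psi\in\Bs(K)$ for every cell $\psi(K)$. Summing (E1) over the $k$-cells gives $\cE_k^{\sigma,F}(u)\le C\cE_{k+n}^{\sigma,F}(u)$. So $(VE)_\sigma$ holds, and $(NE)_\sigma$ follows from Theorem \ref{thmB}.

If $u\in B^\tau_{p,\infty}$ with $\tau>\sigma$, then $\Phi_u^\sigma(r)\to0$. By $(NE)_\sigma$ and connectedness, $u$ is constant. On the other hand, $V_1\ne V_0$ because $K$ is infinite. In one tile, prescribe the value $1$ at a point of $V_1\setminus V_0$ and the value $0$ on the rest of $V_1$. Extend over each $1$-cell of this tile by (E2), and by zero outside the tile. By \eqref{domain}, the result is a non-constant element of $\Bs(K^F)$. Thus $\sigma_p^\#(K^F)=\sigma$, and this includes the case $K^F=K$.

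Finally, with $\varepsilon=p(\sigma-\tau)$,
\[
p(\sigma-\tau)[u]^p_{B^\tau_{p,p}}=\int_0^{C_H}\Phi_u^\sigma(r)\,\varepsilon r^{\varepsilon-1}\,dr .
\]
For each fixed $r_0>0$, the measure $\varepsilon r^{\varepsilon-1}dr$ gives $(0,r_0)$ the mass $r_0^\varepsilon$, which tends to $1$. So every limit point of the integral as $\varepsilon\to0$ lies between $\liminf_{r\to0}\Phi_u^\sigma(r)$ and $[u]^p_{\Bs}$. Now apply $(NE)_\sigma$.

(ii) The set $K_\infty$ is a glue-up, with $F$ the set of translations $\phi_1^{-|w|}\circ\phi_w$. Indeed, any two of its $n$-cells are the images under some $\phi_1^{-l}$ of $(n+l)$-cells of $K$, so the required conditions are inherited from $K$.

The map $\phi_1$ sends $K_\infty$ onto itself and scales the measure by $\rho^\alpha$. In particular $V(x,r)\asymp r^\alpha$ for all $r>0$. For $k\in\mathbb Z$ and $u^{(k)}=u\circ\phi_1^k$, a change of variables gives
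\begin{equation}\label{scale}
\Phi^\sigma_{u^{(k)}}(r)=\theta^{kp}\,\Phi_u^\sigma(\rho^kr),\qquad\|u^{(k)}\|_{q_2}=\rho^{-k\alpha/q_2}\|u\|_{q_2}.
\end{equation}
Applying (i) to $u^{(k)}$ yields $\Phi_u^\sigma(r)\le C\liminf_{r'\to0}\Phi_u^\sigma(r')$ for $r<C_H\rho^k$, with $C$ independent of $k$. So $(NE)_\sigma$ holds with $R_0=\infty$, and Theorem \ref{thmA} gives $(KE)_\sigma$.

Since $\gamma=\sigma-\alpha/p>0$, the relation between the exponents forces $q_2<q_1$. By \eqref{upper}, \eqref{cross} and \eqref{dict}, the oscillation of $u$ on any tile is at most $O_0\le C[u]_{\Bs}$. Tiles have measure $1$, so $\|u\|_\infty\le C[u]_{\Bs}+\|u\|_{q_2}$. Applying this to $u^{(k)}$ and using \eqref{scale}, we get
\[
\|u\|_\infty\le C\rho^{k\gamma}[u]_{\Bs}+\rho^{-k\alpha/q_2}\|u\|_{q_2}\qquad(k\in\mathbb Z).
\]
Optimizing in $k$ gives $\|u\|_\infty\le C[u]_{\Bs}^{\eta_0}\|u\|_{q_2}^{1-\eta_0}$, where $\eta_0=\alpha/(\alpha+\gamma q_2)$. The desired inequality follows from $\|u\|_{q_1}\le\|u\|_\infty^{1-q_2/q_1}\|u\|_{q_2}^{q_2/q_1}$, because $\eta=\eta_0(1-q_2/q_1)$.
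\end{proof}

\end{document}
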